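\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hecke}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\val}{val}

\title[Basic sets in exceptional rank two]{Basic sets for $d$-Harish-Chandra series of exceptional rank two: a uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chlouveraki and Miyachi found, by computing the decomposition matrices one at a time, that the cyclotomic Hecke algebras of the $d$-Harish-Chandra series of exceptional rank $2$ have optimal and canonical basic sets. We prove both results uniformly and by hand. The first follows from Schur's lemma by successive approximation. For the second, we show that the decomposition numbers are coefficients of roots in a subsystem of $E_6$, $E_7$ or $E_8$, and we read the basic set off a reduced word.
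\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
The letter $W$ stands for one of the complex reflection groups
\[
G_4,\ G_5,\ G_8,\ G_9,\ G_{10},\ G_{12},\ G_{16},\ G_{20},\ G_{22},
\]
and $B$ for its braid group. We put $R=\C[[h]]$ and $F=\C((h))$. A bar denotes reduction modulo $h$.

\subsection{Motivation and earlier work}
Certain cyclotomic Hecke algebras $\Hecke_q$ of these nine groups are expected to be endomorphism algebras of Deligne--Lusztig induced representations. Chlouveraki and Miyachi \cite{CM} studied the specializations of these algebras in characteristic $0$. They proved that every simple module of a specialization lifts to $\Hecke_q$, so that there is an \emph{optimal basic set}. They also proved that there is a \emph{canonical basic set} in the sense of Geck and Rouquier \cite{GR}. Their proof treats each algebra and each root of unity in turn, using matrix models and character tables in GAP.

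Chavli \cite{Ch} extended the lifting statement to arbitrary parameters for $G_4$, $G_8$ and $G_{16}$, again by computer. Chlouveraki, Gordon and Griffeth \cite{CGG} obtained basic sets from Cherednik algebras, with respect to the function $a+A$. A canonical basic set requires the function $a$ itself.

\subsection{Aim and results}
We give one argument for all the algebras and all the specializations, with no matrix models, character tables or machine computation. It applies to every cyclotomic Hecke algebra of the nine groups, and so to those listed in \cite{CM}. The proof of the lifting theorem takes about a page (\S\ref{central} and \S\ref{lifting}). The rest of the paper gives a closed formula for the decomposition numbers and deduces the existence of canonical basic sets.

Several ideas are borrowed. The passage to $G_7$, $G_{11}$ and $G_{19}$ is that of Malle \cite{Ma97} and Etingof--Rains \cite{ER}. The linear algebra of \S\ref{lifting} is the familiar smoothness argument for irreducible local systems, which goes back to Weil \cite{We} (see also \cite{Ka}). The use of roots of a star-shaped diagram comes from the work of Crawley-Boevey and Shaw \cite{CBS} on the Deligne--Simpson problem. Etingof and Rains \cite{ER} related such roots to Hecke algebras of rank $2$, and used them in a dimension count like ours. We prove what we need of these ideas.

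\section{Preliminaries}

\subsection{Cyclotomic Hecke algebras}\label{cyclo}
By \cite{BMR}, the group $B$ is generated by $\sigma_0,\dots,\sigma_{m-1}$, with indices modulo $m$, subject to the equality of the $m$ products $\sigma_j\sigma_{j+1}\cdots\sigma_{j+\ell-1}$. The values of $(m,\ell)$ are in the table below. Its last two rows will be explained in \S\ref{central}.
{\small
\[
\begin{array}{c|ccccccccc}
W&G_4&G_5&G_8&G_9&G_{10}&G_{12}&G_{16}&G_{20}&G_{22}\\ \hline
m,\ell&2,3&2,4&2,3&2,6&2,4&3,4&2,3&2,5&3,5\\
|W|&24&72&96&192&288&48&600&360&240\\
|Z(W)|&2&6&4&8&12&2&10&6&4\\ \hline
k&6&2&6&3&2&12&6&10&15\\
p_1,p_2,p_3&2,3,3&2,3,3&2,3,4&3,2,4&2,3,4&3,4,2&2,3,5&2,5,3&3,5,2
\end{array}
\]}

Let $\cO=\C[y,y^{-1}]$ with $y^M=q$, where $M$ is as divisible as we need. A cyclotomic Hecke algebra $\Hecke_q$ is the quotient of $\cO B$ by one polynomial relation for each conjugacy class of generators $\sigma_j$. The roots of these polynomials, called the \emph{parameters}, are roots of unity times integer powers of $q$. The relations specialize to those of $\C W$ at some value of $q$, so each polynomial has distinct roots.

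We use the standard foundations of the subject. The generic Hecke algebra of a complex reflection group is free of rank the order of the group (see \cite[\S2.2]{CCPP} for references). It is split semisimple over the field generated by suitable roots of its parameters \cite[Theorem 5.2]{Ma99}. The algebra $\C(y)\Hecke_q$ is also split semisimple \cite[Proposition 4.3.4]{Chl}, and we identify its irreducible characters with $\Irr(W)$.

\subsection{Schur elements and the $a$-function}\label{schur}
This subsection is needed only for canonical basic sets. The generic Hecke algebra of a complex reflection group has a canonical symmetrizing form. This was conjectured in \cite{BMM} and is a standing assumption in \cite{CM}; its computer-assisted proof was completed in \cite{CCPP}. We use it for $W$, where it defines the $a$-function, and for $G_7$, $G_{11}$ and $G_{19}$.

A symmetrizing form can be written as $\tau=\sum_\chi\chi/s_\chi$, where the $s_\chi$ are the \emph{Schur elements}. They are non-zero and lie in the base ring if that ring is integrally closed. Two symmetrizing forms differ by a central unit, so their Schur elements agree up to units. For the canonical form on $\Hecke_q$ we set, as in \cite{CM},
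\[
a_\chi=\val s_\chi .
\]
Valuations and degrees are taken with respect to $q$.

Let $z$ be the standard generator of the centre of $B$, and let $\pi=z^{|Z(W)|}$. If $\omega_\chi$ is the central character of $\chi$, then
\begin{equation}\label{aA}
\val s_\chi+\deg s_\chi=\deg\omega_\chi(\pi)-\deg\tau(\pi).
\end{equation}
This is a consequence of \cite[Proposition 2.8]{BMM}; see \cite[\S3]{CGG}.

\subsection{Decomposition matrices and basic sets}
Let $\theta:\cO\to\C$ be a specialization with $\theta(q)=\xi$, and let $\Hecke_\xi$ be the specialized algebra. We embed $\cO$ in $R$ by $y=\theta(y)e^{h/M}$ and put $H=R\otimes_\cO\Hecke_q$. Thus $\bar H=\Hecke_\xi$. For $\chi\in\Irr(W)$ and a simple $\Hecke_\xi$-module $L$, the \emph{decomposition number} $d_{\chi,L}$ is the multiplicity of $L$ in the reduction of an $H$-lattice affording $\chi$.

\begin{definition}
Let $(\chi_L)$ be a family of distinct elements of $\Irr(W)$, indexed by the simple $\Hecke_\xi$-modules, such that $d_{\chi_L,L}=1$ for all $L$.
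\begin{enumerate}
\item It is an \emph{optimal basic set} if $d_{\chi_{L'},L}=0$ whenever $L'\neq L$.
\item It is a \emph{canonical basic set} if $a_\chi>a_{\chi_L}$ whenever $d_{\chi,L}\ne0$ and $\chi\ne\chi_L$.
\end{enumerate}
\end{definition}

\subsection{A root of the central element}\label{central}
Take units $u_{ij}$ ($1\le i\le 3$, $1\le j\le p_i$) in a commutative ring. Let $A(u)$ be the algebra over that ring with generators $x_1,x_2,x_3$ and relations
\[
c:=x_1x_2x_3\ \text{ is central},\qquad \prod_{j=1}^{p_i}(x_i-u_{ij})=0\quad(i=1,2,3).
\]

\begin{lemma}\label{triangle}
Adjoining to $\Hecke_q$ a central element $c$ with $c^k=z$ gives an algebra $A(u)$. Here $k$ and the $p_i$ are as in the table, and each $u_{ij}$ is a root of unity or a parameter of $\Hecke_q$.
\end{lemma}

\begin{proof}
For $G_5$, $G_9$ and $G_{10}$ we have $k=\ell/2$, and the braid relation says that $z=(\sigma_0\sigma_1)^k$ is central. Take $x_1=c(\sigma_0\sigma_1)^{-1}$, $x_2=\sigma_0$ and $x_3=\sigma_1$. The relation $c^k=z$ becomes $x_1^k=1$.

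In the other cases $k=m\ell$, and there are positive integers $r,r'$ with $r'\ell-rm=1$. Then $B$ is the torus knot group $\langle g,b\mid g^m=b^\ell\rangle$, with $z=g^m$. The mutually inverse substitutions are
\[
g=\sigma_0\cdots\sigma_{\ell-1},\quad b=\sigma_0\cdots\sigma_{m-1}
\qquad\text{and}\qquad
\sigma_j=g^{-r'j}(b^{-r}g^{r'})g^{r'j}.
\]
Adjoining $c$ to $B$ gives the group $(\langle c^{-\ell}g\rangle*\langle c^{-m}b\rangle)\times\langle c\rangle$, whose two free factors have orders $m$ and $\ell$. These factors are also generated by $x_1=(c^{-\ell}g)^{-r'}$ and $x_2=(c^{-m}b)^r$. With $x_3=\sigma_0$ we have $x_1x_2x_3=c$. The $\sigma_j$ are all conjugate, so it remains only to impose the Hecke relation on $x_3$.
\end{proof}

Put $A=H[c]/(c^k-z)$. Every unit of $R$ has $k$ distinct $k$-th roots, and these remain distinct modulo $h$. Hence $FA$ is split semisimple. A simple module for $FA$ or $\bar A$ is a simple module for $FH$ or $\bar H$, together with a $k$-th root of the scalar by which $z$ acts. So, for $\bar\gamma\in\C^\times$, the part of the decomposition matrix of $A$ where $c\equiv\bar\gamma$ is the part of the decomposition matrix of $H$ where $z\equiv\bar\gamma^k$. Every block of $H$ lies in such a part.

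\section{Methodology and results}

\subsection{Main results and outline of the proof}
The following statements contain the two main theorems of \cite{CM}.

\begin{theorem}\label{optimal}
For every specialization $\theta$, the algebra $\Hecke_q$ has an optimal basic set.
\end{theorem}

\begin{theorem}\label{canonical}
For every specialization $\theta$, the algebra $\Hecke_q$ has a canonical basic set.
\end{theorem}

Theorem \ref{optimal} is proved in \S\ref{lifting} by deforming three matrices whose product is scalar. In \S\ref{roots} we label characters by roots and obtain the decomposition matrices. In \S\ref{schurroots} and \S\ref{afunction} we express $a_\chi$ in terms of roots, and show that some reduced word lists the roots in order of increasing $a$-value. The first occurrences of the letters in such a word give the canonical basic set (\S\ref{end}).

\subsection{Optimal basic sets}\label{lifting}

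\begin{proposition}\label{lift}
Let $A=A(u)$ with arbitrary $u_{ij}\in R^\times$. Every finite-dimensional simple $\bar A$-module is the reduction of an $A$-module that is free over $R$.
\end{proposition}

\begin{proof}
Let $x_i$ act on the simple module by $\bar X_i\in\mathrm{GL}_n(\C)$. By Schur's lemma, $\bar X_1\bar X_2\bar X_3$ is a scalar $\bar\gamma$.

We first lift each matrix separately. In a basis adapted to the flag of subspaces $\ker\prod_{l\le j}(\bar X_i-\bar u_{il})$, the matrix $\bar X_i$ is block triangular with scalar diagonal blocks $\bar u_{ij}$. Replacing these by $u_{ij}$ gives a lift $X_i\in\mathrm{GL}_n(R)$ with $\prod_j(X_i-u_{ij})=0$. Choose $\gamma\in R$ lifting $\bar\gamma$ such that $\gamma^n=\det(X_1X_2X_3)$.

Suppose that $X_1X_2X_3=\gamma(1+h^jE)$ with $j\ge1$. Taking determinants shows that $\bar E$ has trace $0$. Conjugate $X_1$ by $1+h^jY$ and $X_3$ by $1+h^jY'$, where $Y,Y'$ are complex matrices. This preserves the polynomial relations and the determinants, and it adds to $\bar E$ the matrix
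\[
(Y-\bar X_1Y\bar X_1^{-1})+(\bar X_3^{-1}Y'\bar X_3-Y').
\]
A matrix is orthogonal to all of these under the trace form exactly when it commutes with $\bar X_1$ and $\bar X_3$. It then commutes with $\bar X_2$ too, and so it is scalar. Therefore every matrix of trace $0$ has the displayed form, and we can arrange that $\bar E=0$.

Doing this for $j=1,2,\dots$ and passing to the limit, we get $X_1X_2X_3=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Extend a simple $\Hecke_\xi$-module $L$ to $\bar A$ as in \S\ref{central}, lift it by Proposition \ref{lift}, and restrict the lift to $H$. We obtain an $H$-lattice with reduction $L$. Its character $\chi_L$ is irreducible because $L$ is simple. The row of $\chi_L$ has a $1$ in column $L$ and zeros elsewhere, so the $\chi_L$ form an optimal basic set.
\end{proof}

\subsection{Decomposition matrices and roots}\label{roots}
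Let $N=12$, $24$ or $60$ according as the $p_i$ are $2,3,3$ or $2,3,4$ or $2,3,5$ in some order. The table gives $k|Z(W)|=N$ and $k|W|=N^2$.

In this subsection $A=A(u)$ is any $R$-algebra with such $p_i$ and with the following properties: it is free of rank $N^2$, the algebra $FA$ is split semisimple, and $u_{i1},\dots,u_{ip_i}$ are distinct for each $i$. The algebra of \S\ref{central} is an example.

Let $Q$ be the lattice of integer arrays $\beta=(\beta_{ij})$ for which $\delta(\beta):=\sum_j\beta_{ij}$ does not depend on $i$. Put
\[
(\beta,\beta')=\sum_{i,j}\beta_{ij}\beta'_{ij}-\delta(\beta)\delta(\beta'),
\qquad u^\beta=\prod_{i,j}u_{ij}^{\beta_{ij}} .
\]
In terms of the unit arrays $e_{ij}$, a basis of $Q$ is given by $\alpha_*=e_{11}+e_{21}+e_{31}$ and the $e_{i,j+1}-e_{ij}$. Its Gram matrix is the Cartan matrix of the star with centre $*$ and arms of $p_i-1$ vertices. So $Q$ is the root lattice of a root system $\Phi$ of type $E_6$, $E_7$ or $E_8$, and this basis defines a positive system $\Phi^+$.

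The form $\delta$ gives the coefficient of $\alpha_*$. We identify it with the fundamental weight at $*$, which satisfies $(\delta,\delta)=N/2$. For $S\subset\Phi$, we write $S_\delta=\{\beta\in S:\delta(\beta)>0\}$.

The \emph{type} of a simple $FA$-module $V$ is the array $\alpha\in Q$ in which $\alpha_{ij}$ is the multiplicity of $u_{ij}$ as an eigenvalue of $x_i$. Thus $\dim V=\delta(\alpha)$. Taking determinants, we see that $c$ acts by a scalar $\gamma\in R^\times$ with $\gamma^{\delta(\alpha)}=u^\alpha$. We denote by $\bar V$ the reduction of some lattice in $V$.

The next lemma is a case of Scott's inequality \cite{Sc}.

\begin{lemma}\label{scott}
Let $V,V'$ be simple $FA$-modules of types $\alpha,\alpha'$, on which $c$ acts by $\gamma,\gamma'$. If $\gamma=\gamma'$, then
\[
\dim\Hom_A(V,V')+\dim\Hom_A(V',V)\ge(\alpha,\alpha').
\]
If $\bar\gamma=\bar\gamma'$, the same inequality holds for $\bar V$ and $\bar V'$.
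\end{lemma}

\begin{proof}
Let $E$ be the space of linear maps from the first module to the second, and let $T_if=x_ifx_i^{-1}$. Since $T_1T_2T_3=1$, we have a complex
\[
E\longrightarrow\bigoplus_i(1-T_i)E\longrightarrow E,
\]
with maps $f\mapsto((1-T_i)f)_i$ and $(f_i)\mapsto f_1+T_1f_2+T_1T_2f_3$. The kernel of the first map is one of the two $\Hom$ spaces, and the cokernel of the second is dual to the other. So the sum of their dimensions is at least $2\dim E-\sum_i\operatorname{rank}(1-T_i)$. Over $F$ this number equals $(\alpha,\alpha')$, and ranks can only drop modulo $h$.
\end{proof}

\begin{proposition}\label{decomposition}
\begin{enumerate}
\item The simple $FA$-modules correspond bijectively to the pairs $(\alpha,\gamma)$ with $\alpha\in\Phi_\delta$ and $\gamma^{\delta(\alpha)}=u^\alpha$.
\item Fix $\bar\gamma\in\C^\times$, and let $\Psi$ be the root subsystem $\{\beta\in\Phi:\bar u^\beta=\bar\gamma^{\delta(\beta)}\}$. For each $\alpha\in\Psi_\delta$ there is one simple $FA$-module $V_\alpha$ of type $\alpha$ with $c\equiv\bar\gamma$, and there are no other simple $FA$-modules with $c\equiv\bar\gamma$.
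\item Let $\Delta$ be a base of $\Psi$ on which $\delta\ge0$. The simple $\bar A$-modules with $c=\bar\gamma$ are the $\bar V_\phi$ with $\phi\in\Delta_\delta$, and they are pairwise non-isomorphic. The multiplicity of $\bar V_\phi$ in $\bar V_\alpha$ is the coefficient of $\phi$ in $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Lemma \ref{scott} with $V=V'$ gives $(\alpha,\alpha)\le2$, so $\alpha$ is a root. The lemma also shows that $(\alpha,\gamma)$ determines $V$. Each $\alpha$ admits $\delta(\alpha)$ values of $\gamma$, so $N^2\le\sum_{\alpha\in\Phi_\delta}\delta(\alpha)^3$, with equality only if every pair occurs. The numbers of roots with $\delta=1,2,\dots$ are
\[
18,9,2\ \ (E_6),\qquad 24,18,8,3\ \ (E_7),\qquad 30,30,20,15,6,5\ \ (E_8).
\]
The sums are therefore $144$, $576$ and $3600$, and equality holds.

(2) This follows from (1) and Hensel's lemma.

(3) Let $L$ be simple with $c=\bar\gamma$. By Proposition \ref{lift} we have $L\cong\bar V_\alpha$ for some $\alpha$. Choose $\alpha$ of least height in $\Psi$, and choose $\phi\in\Delta$ with $(\alpha,\phi)>0$.

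Suppose that $\alpha\ne\phi$. Then $\phi$ and $\alpha-\phi$ are positive roots of smaller height, and both have product $1$ with $\alpha$. One of them, say $\beta$, satisfies $0<\delta(\beta)\le\delta(\alpha)$. Lemma \ref{scott} gives a non-zero map between $L$ and $\bar V_\beta$, in one direction or the other. It is an isomorphism, because $L$ is simple and $\dim\bar V_\beta\le\dim L$. This contradicts the choice of $\alpha$. Hence the simple modules are the $\bar V_\phi$, without repetition, for $\phi$ in some subset $\Delta'$ of $\Delta_\delta$.

Now let $\alpha\in\Psi_\delta$ be arbitrary, and let $d_\phi$ be the multiplicity of $\bar V_\phi$ in $\bar V_\alpha$. Compare the characteristic polynomials of the $x_i$ on $\bar V_\alpha$ and on its composition factors. This shows that $\alpha-\sum_{\phi\in\Delta'}d_\phi\phi$ is a combination of the roots $e_{ij}-e_{il}$ with $\bar u_{ij}=\bar u_{il}$. These lie in $\Psi$ and have $\delta=0$, so they lie in the span of $\Delta\setminus\Delta_\delta$. Thus $d_\phi$ is the coefficient of $\phi$ in $\alpha$. Taking $\alpha\in\Delta_\delta$ shows that $\Delta'=\Delta_\delta$.
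\end{proof}

\subsection{Schur elements and roots}\label{schurroots}
Let $\Lambda=\C[v_{ij}^{\pm1}]$, and let $u_{ij}$ be a fixed, sufficiently divisible power of the indeterminate $v_{ij}$. Over $\Lambda$, the algebra $A(u)$ is the generic Hecke algebra of $G_7$, $G_{11}$ or $G_{19}$. (The order of the $p_i$ is immaterial, since $x_1x_2=x_2\cdot x_2^{-1}x_1x_2$.) It has rank $N^2$ and a symmetrizing form $\tau$.

For any point $\bar v$ of the torus $\operatorname{Spec}\Lambda$, we can embed $\Lambda$ in $R$ by $v_{ij}=\bar v_{ij}\exp(t_{ij}h)$, with complex numbers $t_{ij}$ that are linearly independent over $\mathbb{Q}$. Then \S\ref{roots} applies. In particular, each irreducible character is labelled by a pair $(\alpha,\gamma)$, where $\gamma$ is a scalar multiple of a monomial.

Malle \cite{Ma97} computed the Schur elements explicitly. We need them only up to units, and in the following form.

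\begin{proposition}\label{product}
Let $\chi$ be labelled by $(\alpha,\gamma)$, and put $\psi(\beta)=u^\beta\gamma^{-\delta(\beta)}$. Up to a unit of $\Lambda$, the Schur element $s_\chi$ equals
\[
P=\prod_\beta\bigl(1-\psi(\beta)\bigr),
\]
with one factor for each pair $\{\beta,\alpha-\beta\}$ of roots such that $(\beta,\alpha)=1$.
\end{proposition}

\begin{proof}
As $\psi(\alpha-\beta)=\psi(\beta)^{-1}$, the product is well defined up to a unit. The exponent of $\psi(\beta)$ is a fixed multiple of $\beta-\delta(\beta)\alpha/\delta(\alpha)$. So, for $\bar v$ outside a subset of codimension $2$, the system $\Psi$ of roots $\beta$ with $\psi(\beta)(\bar v)=1$ has rank at most $2$. It contains $\alpha$. It suffices to show that, at each such point, $s_\chi$ and $P$ are both non-zero or both have a simple zero.

Embed $\Lambda$ in $R$ at $\bar v$, and choose $\phi\in\Delta_\delta$ occurring in $\alpha$. Let $\varepsilon$ be a primitive idempotent of the $R$-algebra $A$ belonging to $\bar V_\phi$. By Brauer reciprocity, the character values at $\varepsilon$ form the column of $\phi$ in the decomposition matrix.

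If $\Psi$ has type $A_1$ or $A_1\times A_1$, then $P(\bar v)\ne0$. The only non-zero entry of the column is a $1$ at $\chi$. Hence $1/s_\chi=\tau(\varepsilon)\in R$, and $s_\chi(\bar v)\neq0$.

If $\Psi$ has type $A_2$, exactly one factor of $P$ vanishes at $\bar v$, and its zero is simple. The column has two non-zero entries, both equal to $1$. One is at $\chi$, and the other is at a character $(\alpha',\gamma')$ with $\alpha'\neq\alpha$. Therefore
\[
(\gamma-\gamma')/s_\chi=\tau\bigl(\varepsilon(c-\gamma')\bigr)\in R .
\]
Now $(\gamma'/\gamma)^{\delta(\alpha')}=\psi(\alpha')=e^{th}$ with $t\ne0$, so $\gamma-\gamma'$ has order $1$ in $h$. Thus $s_\chi$ has order at most $1$. It is not a unit of $R$, for otherwise the central idempotent of $\chi$ would lie in $A$, and $\chi$ would share no column with another character. So $s_\chi$ has a simple zero at $\bar v$.
\end{proof}

We return to the cyclotomic values $u_{ij}\in\cO$ of Lemma \ref{triangle}. By Tits's deformation theorem, the characters and Schur elements above specialize to those of $A(u)=\Hecke_q[c]/(c^k-z)$. This algebra has a second symmetrizing form, which applies the canonical form of $\Hecke_q$ to the coefficient of $c^0$. Its Schur elements are the $ks_\chi$ with $\chi\in\Irr(W)$. Hence the formula of Proposition \ref{product} gives $s_\chi$ up to a unit of $\cO$, where $(\alpha,\gamma)$ labels any extension of $\chi$.

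Define $\kappa\in\mathbb{R}\otimes Q$ by $u^\beta\in\C^\times q^{(\kappa,\beta)}$. For $\alpha\in\Phi_\delta$, define the \emph{slope} $\mu(\alpha)$ and the vector $\lambda_\alpha$ by
\[
\mu(\alpha)=(\kappa,\alpha)/\delta(\alpha),\qquad \lambda_\alpha=\kappa-\mu(\alpha)\delta .
\]
Then $(\lambda_\alpha,\alpha)=0$, $\gamma\in\C^\times q^{\mu(\alpha)}$ and $\psi(\beta)\in\C^\times q^{(\lambda_\alpha,\beta)}$. So $\deg s_\chi-\val s_\chi$ is the sum of the $|(\lambda_\alpha,\beta)|$ over the factors of $P$. Since $\pi=c^N$, equation \eqref{aA} says that $\deg s_\chi+\val s_\chi$ is $N\mu(\alpha)$ plus a constant. Up to an additive constant independent of $\chi$, the value $a_\chi$ therefore equals
\begin{equation}\label{adef}
a(\alpha):=(\delta,\delta)\,\mu(\alpha)-\frac18\sum_{\beta\in\Phi,\ (\beta,\alpha)=\pm1}|(\lambda_\alpha,\beta)| .
\end{equation}

\subsection{Ordering the roots by the $a$-function}\label{afunction}
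From now on $i,j,l$ denote vertices of the Dynkin diagram of $\Phi$. We write $\alpha_i$ for the simple roots and $r_i$ for the simple reflections. Let $\nu_i$ be one quarter of the sum of the positive roots $\beta$ with $(\beta,\alpha_i)=\pm1$.

\begin{lemma}\label{edge}
For each edge $e$ there is a linear combination $\varpi_e$ of the fundamental weights at its two ends with the following properties.
\begin{enumerate}
\item We have $\nu_i\equiv\varpi_e\pmod{\mathbb{R}\alpha_i}$ for both $i\in e$.
\item If $w$ is in the Weyl group of $\Phi$ and $\delta(w\alpha_i)\ne0$ for both $i\in e$, then $(\delta,\delta)+(\delta,w\varpi_e)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the vertices along an arm $0=*,1,\dots,p-1$. Let $\omega_0=\delta,\omega_1,\dots,\omega_{p-1}$ be their fundamental weights, and put $\omega_p=0$. For $e=\{d-1,d\}$, set
\[
\varpi_e=\varpi_d:=d\,\omega_{d-1}-(d-1)\,\omega_d .
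\]

(1) If $l$ is not joined to $i$ (this includes $l=i$), then $r_l$ permutes the summands of $\nu_i$, and so $(\nu_i,\alpha_l)=0$. If $j$ is joined to $i$, then $r_ir_j$ sends $\alpha_i$ to $\alpha_j$. The only positive roots that it makes negative are $\alpha_j$ and $\alpha_i+\alpha_j$, and it sends them to $-\alpha_i-\alpha_j$ and $-\alpha_i$. Hence
\begin{equation}\label{step}
\nu_j=r_ir_j\nu_i+\alpha_i+\tfrac12\alpha_j .
\end{equation}
Take $i=*$ and pair \eqref{step} with $\alpha_l$, where $l$ is another neighbour of $*$. This gives $(\nu_*,\alpha_j)+(\nu_*,\alpha_l)=1$. As $*$ has three neighbours, all these products equal $\frac12$. Thus $\nu_*=\delta-\frac12\alpha_*\equiv\varpi_1$ modulo $\alpha_*$.

We now go along the arm. Suppose that $\nu_{d-1}\equiv\varpi_d$ modulo $\alpha_{d-1}$. Since $r_{d-1}r_d\varpi_d=\varpi_d-\alpha_{d-1}+(d-1)\alpha_d$, equation \eqref{step} gives $\nu_d\equiv\varpi_d$ modulo $\alpha_d$. The induction continues because $\varpi_{d+1}=\varpi_d+d\alpha_d$.

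(2) Put $\epsilon_n=\omega_{n-1}-\omega_n$ for $1\le n\le p$. Then $\epsilon_{n+1}-\epsilon_n=\alpha_n$, and $r_n$ exchanges $\epsilon_n$ and $\epsilon_{n+1}$. So the $\epsilon_n$ are all conjugate to the dominant weight $\epsilon_p$. They have sum $\delta$ and equal products with $\delta$, so $(\delta,\epsilon_p)=(\delta,\delta)/p$. The longest element sends $\delta$ to $-\delta$, and it follows that $(\delta,w\epsilon_n)\ge-(\delta,\delta)/p$ for all $n$. Now
\[
\varpi_d=d\epsilon_d+\epsilon_{d+1}+\dots+\epsilon_p
\]
is a sum of $p$ such weights. Thus $(\delta,w\varpi_d)\ge-(\delta,\delta)$. Equality would force $(\delta,w\epsilon_d)=(\delta,w\epsilon_{d+1})$, that is, $\delta(w\alpha_d)=0$.
\end{proof}

For a word $i_1,i_2,\dots$ in the vertices, put $w_n=r_{i_1}\cdots r_{i_n}$ and $\beta_n=w_{n-1}\alpha_{i_n}$. The positive system $w_n\Phi^+$ is obtained from $w_{n-1}\Phi^+$ by replacing $\beta_n$ with $-\beta_n$. We call the word \emph{complete} if the $\beta_n$ list $\Phi_\delta$ without repetition.

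We number the parameters of each generator of $A(u)$ by increasing power of $q$. Then $\kappa-t\delta$ is dominant for $t\ll0$.

\begin{proposition}\label{sort}
\begin{enumerate}
\item There is a complete word with $a(\beta_1)\le a(\beta_2)\le\cdots$.
\item If $\alpha,\beta\in\Phi_\delta$ are not orthogonal and $\mu(\alpha)<\mu(\beta)$, then $a(\alpha)<a(\beta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $t$ increases, the point $\kappa-t\delta$ crosses the wall of each $\beta\in\Phi_\delta$ at time $\mu(\beta)$. After a small generic perturbation of $\kappa$, it starts inside the dominant chamber and crosses these walls one at a time. Letting the perturbation tend to $0$, we obtain a complete word such that $\mu(\beta_n)$ is weakly increasing and each $w_n^{-1}\lambda_{\beta_n}$ is dominant.

The subtracted term in \eqref{adef}, for $\alpha=\beta_n$, is then $(\lambda_{\beta_n},w_n\nu_{i_n})$. By Lemma \ref{edge}(1),
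\begin{equation}\label{invariant}
a(\beta_n)=(\delta,\delta)\mu(\beta_n)-(\lambda_{\beta_n},w_n\varpi_e)
\qquad\text{for every edge $e$ containing $i_n$.}
\end{equation}

Consider two consecutive letters $i_n,i_{n+1}$ in any complete word satisfying \eqref{invariant}. They are distinct, since $\beta_{n+1}\neq-\beta_n$. There are two cases.

If they are not joined, then $\beta_n$ and $\beta_{n+1}$ are orthogonal. Exchanging the two letters exchanges these two roots and changes no others. It preserves \eqref{invariant}, because $r_l$ fixes $\varpi_e$ for $l\notin e$.

If they are joined by an edge $e$, we may use $w_n\varpi_e$ in \eqref{invariant} for both roots, because $w_{n+1}\varpi_e-w_n\varpi_e$ is a multiple of $\beta_{n+1}$. Subtracting gives
\[
a(\beta_{n+1})-a(\beta_n)=\bigl(\mu(\beta_{n+1})-\mu(\beta_n)\bigr)\bigl((\delta,\delta)+(\delta,w_n\varpi_e)\bigr).
\]
The last factor is positive by Lemma \ref{edge}(2), since $w_n$ sends the two simple roots to $-\beta_n$ and $\beta_{n+1}$. So in this case $a$ and $\mu$ order the two roots in the same way.

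Now sort the roots by increasing $a$, breaking ties by \emph{decreasing} $\mu$, through exchanges of neighbours that are strictly out of order. Two roots about to be exchanged are still in their original order, so $\mu(\beta_n)\le\mu(\beta_{n+1})$. If their letters were joined, then $a$ and $\mu$ would either both be equal or both increase strictly, and the roots would not be out of order. So every exchange falls under the first case, and the sorted list comes from a complete word. This proves (1).

If $\mu(\alpha)<\mu(\beta)$ and $a(\alpha)\ge a(\beta)$, then $\alpha$ and $\beta$ were exchanged at some stage, and so they are orthogonal. This proves (2).
\end{proof}

\subsection{Canonical basic sets}\label{end}

\begin{proof}[Proof of Theorem \ref{canonical}]
By \S\ref{central}, we may fix $\bar\gamma$ and work with the part of the decomposition matrix described in Proposition \ref{decomposition}. Let $\Delta$ be the base of $\Psi\cap\Phi^+$.

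We first claim that distinct roots $\alpha,\beta\in\Psi_\delta$ with $a(\alpha)=a(\beta)$ are orthogonal. If not, Proposition \ref{sort}(2) gives $\mu(\alpha)=\mu(\beta)$, that is, $(\lambda_\alpha,\beta)=0$. The element $\psi(\beta)$ attached to $V_\alpha$ is then a constant, and it equals $1$ because $\beta\in\Psi$. By Proposition \ref{product} the Schur element of $V_\alpha$ vanishes, which is impossible.

Take the word of Proposition \ref{sort}(1), and let $\eta_1,\eta_2,\dots$ be the elements of $\Psi_\delta$ in the order in which it lists them. Passing through the positive systems $w_n\Phi^+\cap\Psi$ of $\Psi$, we change the signs of $\eta_1,\eta_2,\dots$ one at a time. Hence
\[
\eta_n=r_{\phi_1}\cdots r_{\phi_{n-1}}\phi_n
\]
for some sequence $\phi_1,\phi_2,\dots$ in $\Delta$, where $r_\phi$ is the reflection in $\phi$.

Fix $\phi\in\Delta_\delta$. The reflections in the other elements of $\Delta$ do not alter the coefficient of $\phi$. Since $\phi$ is itself one of the $\eta_n$, it must occur in the sequence. Let $\phi_n=\phi$ be its first occurrence. Then $\phi$ has coefficient $1$ in $\eta_n$, and coefficient $0$ in all earlier roots.

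Suppose that $n'>n$ and $a(\eta_{n'})=a(\eta_n)$. By the claim, $\eta_n,\dots,\eta_{n'}$ are pairwise orthogonal. Therefore
\[
\eta_{n'}=r_{\eta_n}\cdots r_{\eta_{n'-1}}\eta_{n'}=r_{\phi_1}\cdots r_{\phi_{n-1}}\phi_{n'} .
\]
Here $\phi_{n'}\ne\phi$, because $\eta_{n'}\neq\eta_n$. So $\phi$ has coefficient $0$ in $\eta_{n'}$.

Thus the column of $\bar V_\phi$ has the entry $1$ in row $\eta_n$, and its other non-zero entries lie in rows with strictly larger $a$-value. Distinct $\phi$ have distinct first occurrences, so these rows form a canonical basic set.
\end{proof}

\subsection{Remarks}
(1) The theorem also holds with the opposite sign convention $a_\chi=-\val s_\chi$. One reads the sorted word backwards, starting from the negative of its last positive system.

(2) Proposition \ref{lift} makes no assumption on the parameters. Applied along a generic arc, as in \S\ref{schurroots}, it gives optimal basic sets for every complex specialization of the generic Hecke algebras of the nine groups. This includes the lifting result of \cite{Ch}.

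(3) Proposition \ref{decomposition} accounts for the five recurring block shapes in \cite[\S3.3]{CM}. Shapes (i) and (ii) arise from $A_2$, with $\delta$ vanishing on one simple root or on none. Shapes (iii), (iv) and (v) arise from $A_3$, with $\delta$ vanishing on an end root, on the middle root, or on none.

\section*{Appendix}
We recover by hand the example computed with GAP in the appendix of \cite{CM}. Here $W=G_{12}$, the parameters are $1,q^2$, and $\xi^2=\mathrm{i}$. We have $x_1^3=x_2^4=1$, and $x_3$ has eigenvalues $1,\mathrm{i}$ modulo $h$.

A root with $\delta=n$ is a choice of $n$ eigenvalues for each of $x_1,x_2,x_3$, spread as evenly as possible. For $\bar\gamma=1$, it lies in $\Psi$ when the product of all the chosen eigenvalues is $1$. With $\zeta$ a primitive cube root of unity, we find that $\Psi$ has type $A_3\times A_1$, with base
\[
\phi_1=(1;\,1;\,1),\quad
\phi_2=(\zeta,\zeta^2;\,-1,\mathrm{i};\,1,\mathrm{i}),\quad
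\phi_3=(1;\,-\mathrm{i};\,\mathrm{i}),\quad
\phi_4=(\zeta,\zeta^2;\,1,-\mathrm{i};\,1,\mathrm{i}).
\]
The root $\phi_4$ is alone in its block. So is the one character of $G_{12}$ with $z\not\equiv1$. The component $A_3$ gives the following block:
\[
\begin{array}{l|cc|ccc}
\text{root}&\text{dimension}&\text{slope}&\phi_1&\phi_2&\phi_3\\ \hline
\phi_1&1&0&1&&\\
\phi_1+\phi_2&3&2/3&1&1&\\
\phi_1+\phi_2+\phi_3&4&1&1&1&1\\
\phi_2&2&1&&1&\\
\phi_2+\phi_3&3&4/3&&1&1\\
\phi_3&1&2&&&1
\end{array}
\]
This is the matrix found in \cite{CM}. In this block, the rows $\phi_1,\phi_2,\phi_3$ form the optimal basic set. By Proposition \ref{sort}(2), the first three rows form the canonical one.

\begin{thebibliography}{99}

\bibitem{BMM} M.~Brou\'e, G.~Malle and J.~Michel, \emph{Towards Spetses I}, Transform. Groups 4 (1999), 157--218.

\bibitem{BMR} M.~Brou\'e, G.~Malle and R.~Rouquier, \emph{Complex reflection groups, braid groups, Hecke algebras}, J. Reine Angew. Math. 500 (1998), 127--190.

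\bibitem{Ch} E.~Chavli, \emph{Decomposition matrices for the generic Hecke algebras on 3 strands in characteristic 0}, arXiv:1801.00200.

\bibitem{CCPP} E.~Chavli, M.~Chlouveraki, G.~Pfeiffer and K.~Psaromiligkos, \emph{The BMM symmetrising trace conjecture holds for all complex reflection groups}, arXiv:2611.21912.

\bibitem{Chl} M.~Chlouveraki, \emph{Blocks and families for cyclotomic Hecke algebras}, Lecture Notes in Math. 1981, Springer, 2009.

\bibitem{CGG} M.~Chlouveraki, I.~Gordon and S.~Griffeth, \emph{Cell modules and canonical basic sets for Hecke algebras from Cherednik algebras}, arXiv:1104.4070.

\bibitem{CM} M.~Chlouveraki and H.~Miyachi, \emph{Decomposition matrices for $d$-Harish-Chandra series: the exceptional rank two cases}, LMS J. Comput. Math. 14 (2011); arXiv:1008.3413.

\bibitem{CBS} W.~Crawley-Boevey and P.~Shaw, \emph{Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem}, Adv. Math. 201 (2006), 180--208.

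\bibitem{ER} P.~Etingof and E.~Rains, \emph{Central extensions of preprojective algebras, the quantum Heisenberg algebra, and 2-dimensional complex reflection groups}, J. Algebra 299 (2006), 570--588.

\bibitem{GR} M.~Geck and R.~Rouquier, \emph{Filtrations on projective modules for Iwahori--Hecke algebras}, in: Modular representation theory of finite groups, de Gruyter, 2001, 211--221.

\bibitem{Ka} N.~Katz, \emph{Rigid local systems}, Ann. of Math. Studies 139, Princeton University Press, 1996.

\bibitem{Ma97} G.~Malle, \emph{Degr\'es relatifs des alg\`ebres cyclotomiques associ\'ees aux groupes de r\'eflexions complexes de dimension deux}, in: Finite reductive groups, Progr. Math. 141, Birkh\"auser, 1997, 311--332.

\bibitem{Ma99} G.~Malle, \emph{On the rationality and fake degrees of characters of cyclotomic algebras}, J. Math. Sci. Univ. Tokyo 6 (1999), 647--677.

\bibitem{Sc} L.~Scott, \emph{Matrices and cohomology}, Ann. of Math. 105 (1977), 473--492.

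\bibitem{We} A.~Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. 80 (1964), 149--157.

\end{thebibliography}

\end{document}
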